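\documentclass[11pt,reqno,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[totalwidth=14cm,totalheight=20cm,hmarginratio=1:1]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\tS}{\tilde\Sigma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}

\title{Limits of Cubic Differentials and Concave Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

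\begin{document}

\begin{abstract}
Loftin, Tamburelli and Wolf determined the growth rates of the singular values of the holonomy along a ray of cubic differentials in the $\SL(3,\R)$ Hitchin component. We give a short proof of their theorem. The upper bound is Gr\"onwall's inequality. The lower bound comes from concave functions on the cone over the affine sphere. These may be chosen constant on the affine sphere near the zeros of the differential, so no local analysis at the zeros is needed. The description of the limiting map to a building follows.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hitchin \cite{Hit} found a component of the variety of surface group representations into $\SL(n,\R)$ that is parametrized by holomorphic differentials. To pass from the differentials to the representation one must solve a nonlinear partial differential equation and then integrate a flat connection, so it is hard to see one in terms of the other. For $n=3$ and large differentials, however, the leading behavior of the holonomy can be read from a flat metric. This is the main theorem of Loftin, Tamburelli and Wolf \cite{LTW}, and our purpose is to give an elementary proof of it.

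Fix a closed Riemann surface $\Sigma$ of genus at least two and a holomorphic cubic differential $q_0\neq0$. For $s>0$, the parametrization of Labourie \cite{Lab} and Loftin \cite{Lof01} assigns to $sq_0$ a flat connection with holonomy representation $\rho_s:\pi_1(\Sigma)\to\SL(3,\R)$. We write $\Hol_s(c)$ for its parallel transport along a path $c$. A geodesic $c$ of the singular flat metric $|q_0|^{2/3}$ is a concatenation of straight segments $c_1,\dots,c_l$ with no zero of $q_0$ in their interiors. Along $c_i$ the differential has three cube roots $\phi_1,\phi_2,\phi_3$, and we let
\[
\nu^i_1\ge\nu^i_2\ge\nu^i_3
\]
be the three numbers $-2^{2/3}\Ree\int_{c_i}\phi_j$ in non-increasing order. The singular values of a matrix are denoted $\sigma_1\ge\sigma_2\ge\sigma_3$.

\begin{thmx}[\cite{LTW}]\label{thm:A}
Let $c$ be a flat geodesic, either an arc or a closed geodesic based at one of its points. Then
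\begin{equation}\label{eq:main}
\lim_{s\to+\infty}\frac{\log\sigma_j(\Hol_s(c))}{s^{1/3}}=\sum_{i=1}^l\nu^i_j,\qquad j=1,2,3.
\end{equation}
In particular, $s^{-1/3}\log\|\Hol_s(c)\|\to\sum_i\nu_1^i$ for every matrix norm, and the growth rate of $\sigma_j$ along $c$ is the sum of its growth rates along the $c_i$. If $c$ is closed, \eqref{eq:main} also holds for the moduli of the eigenvalues.
\end{thmx}

The zeros may have any order, the segments may point in any direction, and the endpoints of an arc may be zeros. Every nontrivial free homotopy class contains a closed flat geodesic, so the theorem covers all curve classes.

The difficulty lies in the lower bound, since the contributions of consecutive segments might cancel at a zero. Our way around it is suggested by the case of a constant differential. There the associated affine sphere is the surface $y_1y_2y_3=1$ in the positive octant, and the $\log y_j$ are linear in the flat coordinate. If $w=\sum p_j\log y_j$ with $p_j>0$ and $\sum p_j=1$, then $e^w$ is the restriction of a weighted geometric mean, which is concave on the octant. In general the affine sphere spans a convex cone. A function on the sphere has a concave homogeneous extension to this cone exactly when it satisfies a pointwise differential inequality. We check this inequality for $\exp(s^{1/3}w)$, with $s$ large, whenever $dw$ stays inside the triangle spanned by the forms $2^{2/3}\Ree\phi_j$. Positive constants satisfy the inequality on every affine sphere, so we deal with the zeros simply by making $w$ constant near them. A concave function lies below its tangent planes, and this is the lower bound.

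Theorem \ref{thm:A} for arcs also determines the limit $h_\infty$ of the associated harmonic maps from the universal cover $\tS$ to $X=\SL(3,\R)/\SO(3)$. This limit takes values in the asymptotic cone of $X$, a Euclidean building. We recover the second theorem of \cite{LTW}; the precise statement is Theorem \ref{thm:building}.

\begin{thmx}[\cite{LTW}]\label{thm:B}
The map $h_\infty$ is an embedding with weakly convex image. The apartments of the building induce on this image the $\frac13$-translation structure of $q_0$.
\end{thmx}

Geodesics that miss the zeros were first studied by Loftin \cite{Lof07}. The proof in \cite{LTW} compares the affine sphere near each zero with a polynomial model from \cite{DW}. It then shows that certain entries of products of Stokes matrices are positive, with separate arguments for Stokes directions and for walls of Weyl chambers. Ma \cite{Ma} has adapted that method to quartic differentials.

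The closest work to ours is that of Reid \cite{Reid}, who gave a simpler proof of the statement on eigenvalues. His theorem also allows the conformal structure to vary, which we do not consider. Reid develops the Danciger--Stecker Finsler metric of a convex projective surface, including its length spectrum and its behavior under duality. Following Nie \cite{Nie}, he shows that this metric converges away from the zeros to one with triangular unit balls, and he then proves that the length functions converge as well. We take from him the reading of $\sum_i\nu_1^i$ as a length for the triangular norm, and like him we rely on the convexity of the cone. But we need no Finsler metric on the projective surface, no dual surface, and no approximation of the affine sphere by a model. Their place is taken by the test functions of Lemma \ref{lem:test} and the computation in Proposition \ref{prop:lower}. The same argument gives the singular values along arcs.

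Several other ingredients are known, and we prove them for completeness. Estimates like Lemma \ref{lem:blaschke} are standard \cite{Lof07,DW}. Lemma \ref{lem:triangle} is stated in \cite{Reid} and is a case of \cite[Theorem 1.1]{PS}. Lemma \ref{lem:concave} is the classical convexity criterion for a radial graph, and the logarithmic cutoff in Lemma \ref{lem:test} is a familiar device. The passage from $\sigma_1$ to the other singular values, and the use of Gelfand's formula, follow \cite{LTW}. Convexity has also been used to bound holonomy from below, in terms of the Blaschke metric and its analogues, by Tholozan \cite{Tho} and by Bronstein, Davalo and Li \cite{BDL}.

\medskip
\paragraph{\bf Organization.} Section \ref{sec:background} recalls the Labourie--Loftin construction and fixes notation. Section \ref{sec:blaschke} contains the estimate on the Blaschke metric, and Section \ref{sec:test} builds the test functions. Section \ref{sec:holonomy} bounds the holonomy from above and below. Theorem \ref{thm:A} is deduced in Section \ref{sec:main} and Theorem \ref{thm:B} in Section \ref{sec:building}.

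\section{Background material}\label{sec:background}

Throughout, $Z$ is the zero set of $q_0$ (in $\Sigma$ or in $\tS$), and
\[
t=s^{1/3},\qquad g_\infty=2^{1/3}|q_0|^{2/3},\qquad C=\Ree q_0 .
\]
We regard $C$ as a symmetric trilinear form. The symbols $|\cdot|$, $\langle\cdot,\cdot\rangle$, $\grad$, $\Hess$ and $\Delta$ refer to the flat metric $g_\infty$. With a subscript $s$ they refer to the metric $g_s$ below.

\subsection{Affine spheres}
The following statement is the construction of $\rho_s$. It is all that we assume about affine spheres.

\begin{thm}[\cite{CY,Lof01,Lab}]\label{thm:LL}
For each $s>0$ there are a smooth conformal metric $g_s$ on $\Sigma$, the Blaschke metric, and a smooth $\rho_s$-equivariant map $f_s:\tS\to\R^3$ with these properties.
\begin{enumerate}[(a)]
\item The curvature of $g_s$ satisfies Wang's equation
\begin{equation}\label{eq:wang}
\kappa(g_s)=-1+(t^2g_\infty/g_s)^3 .
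\end{equation}
\item For every linear functional $\ell$ on $\R^3$, the function $\psi=\ell\circ f_s$ satisfies
\begin{equation}\label{eq:structure}
\Hess_s\psi=\psi\,g_s+t^3C(\cdot,\cdot,\grad_s\psi).
\end{equation}
\item The map $(\lambda,x)\mapsto\lambda f_s(x)$ is a diffeomorphism from $(0,\infty)\times\tS$ onto an open convex cone in $\R^3$.
\end{enumerate}
\end{thm}

The normalization is that of \cite{LTW}. If $g_s=e^\mu|dz|^2$ and $sq_0=q\,dz^3$, then \eqref{eq:wang} reads $\kappa=-1+2|q|^2e^{-3\mu}$, and \eqref{eq:structure} reads $f_{zz}=\mu_zf_z+qe^{-\mu}f_{\bar z}$, $f_{z\bar z}=\frac12e^\mu f$.

Each $x\in\tS$ determines a Euclidean norm on $\R^3$, depending on $s$, and a dual norm on functionals:
\[
\|af_s(x)+df_s(v)\|_x^2=a^2+|v|_s^2,\qquad \|\ell\|_x^2=\psi(x)^2+|d\psi_x|_s^2 .
\]
Since $C$ is trace-free, these norms all have the same volume form, which we normalize to be the standard one. The flat bundle over $\tS$ is the trivial bundle $\R^3$. Thus the parallel transport $\Hol_s(x,y)$ from $x$ to $y$ is the identity map $(\R^3,\|\cdot\|_x)\to(\R^3,\|\cdot\|_y)$. We write it as a matrix in the orthonormal frames $(f_s,df_s(v_1),df_s(v_2))$, where $(v_1,v_2)$ is an oriented $g_s$-orthonormal basis. Other frames are discussed in Section \ref{sec:main}. This matrix has determinant one, and
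\begin{equation}\label{eq:sigma1}
\sigma_1(\Hol_s(x,y))=\max_{\ell\neq0}\frac{\|\ell\|_x}{\|\ell\|_y}.
\end{equation}

\subsection{The flat metric}
Away from $Z$, put $\alpha_j=2^{2/3}\Ree\phi_j$. In a coordinate with $q_0=dz^3$ we have $\alpha_j(e^{i\theta})=2^{2/3}\cos(\theta+2\pi j/3)$, up to relabeling. Hence
\begin{equation}\label{eq:algebra}
\sum_j\alpha_j=0,\qquad \frac13\sum_j\alpha_j^2=g_\infty,\qquad \frac13\sum_j\alpha_j^3=C,\qquad \langle\alpha_i,\alpha_j\rangle=3\delta_{ij}-1 .
\end{equation}
Let $T$ be the convex hull of the $\alpha_j$. It is a parallel field of equilateral triangles in the cotangent planes, centered at $0$, with circumradius $\sqrt2$ and inradius $1/\sqrt2$. Define the asymmetric norm
\[
N(v)=\max_j\,(-\alpha_j(v)).
\]
Then $|v|/\sqrt2\le N(v)\le\sqrt2\,|v|$, and a covector $\xi$ lies in $T$ if and only if $-\xi(v)\le N(v)$ for all $v$.

A zero of order $k$ is a cone point of angle $2\pi(k+3)/3>2\pi$, so $(\tS,g_\infty)$ is a complete CAT(0) space \cite[II.4.1, II.5.2]{BH}. Any two points are joined by a unique geodesic $[x,y]$. It is the only path from $x$ to $y$ that is straight away from $Z$ and makes angles at least $\pi$ on both sides at each zero. We let $\vec D(x,y)=(D_1,D_2,D_3)(x,y)$ be the right-hand side of \eqref{eq:main} for $c=[x,y]$. We abbreviate $D=D_1$, so that
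\[
D(x,y)=\int_{[x,y]}N .
\]
Subdividing a straight segment does not change $\vec D$, so $\vec D$ is additive along geodesics.

\section{Asymptotics of the Blaschke metric}\label{sec:blaschke}

Write $g_s=t^2e^{u_s}g_\infty$ on $\Sigma\setminus Z$, and let $g_{\hyp}$ be the conformal hyperbolic metric.

\begin{lemma}\label{lem:blaschke}
We have $g_s\ge t^2g_\infty$ and $g_s\ge g_{\hyp}$. There is a smooth metric $\hat g$ on $\Sigma$ with $g_s\le t^2\hat g$ for all $t\ge1$. As $s\to+\infty$, $u_s\to0$ in $C^1$ on compact subsets of $\Sigma\setminus Z$.
\end{lemma}

\begin{proof}
If $g=e^vg'$, then $\kappa(g)g-\kappa(g')g'=-\frac12(\Delta_{g'}v)g'$. So $\kappa(g)g\le\kappa(g')g'$ at a minimum of $g/g'$, and the reverse holds at a maximum.

The ratio $g_s/g_\infty$ tends to $+\infty$ at $Z$, so it has a minimum. There $\kappa(g_s)\le0$, which by \eqref{eq:wang} means $g_s\ge t^2g_\infty$. At a minimum of $g_s/g_{\hyp}$ we have $-g_s\le\kappa(g_s)g_s\le-g_{\hyp}$. This proves the two lower bounds.

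Given a compact set $E\subset\Sigma\setminus Z$, let $g'=(g_\infty^3+\eta\,g_{\hyp}^3)^{1/3}$, where $\eta\ge0$ is smooth, positive on $Z$, and zero near $E$. This is a smooth metric with $g'\ge g_\infty$. Let $K>0$ satisfy $\kappa(g')\ge-K$. At a maximum of $g_s/g'$,
\[
-Kg'\le\kappa(g_s)g_s=-g_s+(t^2g_\infty/g_s)^2\,t^2g_\infty\le-g_s+t^2g' .
\]
Hence $g_s\le(t^2+K)g'$ everywhere, and we may take $\hat g=(1+K)g'$ for any one choice of $E$. Moreover, $0\le u_s\le K/t^2$ on a fixed neighborhood of $E$. By \eqref{eq:wang}, $\Delta u_s=2t^2(e^{u_s}-e^{-2u_s})$ is then bounded there, uniformly in $t\ge1$. The interior gradient estimate $|du|\le c\,(R^{-1}\sup|u|+R\sup|\Delta u|)$ at the center of a disk of radius $R$ \cite[Theorem 3.9]{GT}, with $R=1/t$, gives $|du_s|=O(1/t)$ on $E$.
\end{proof}

\section{Flat geodesics and test functions}\label{sec:test}

This section concerns only the flat surface. The angle condition satisfied by geodesics at the zeros enters the proof of Theorem \ref{thm:A} through the next lemma.

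\begin{lemma}\label{lem:triangle}
For all $x,x',y\in\tS$ we have $D(x,y)\le D(x,x')+D(x',y)$.
\end{lemma}

\begin{proof}
For $\eta>0$ put $N_\eta=N+\eta|\cdot|$. The $N_\eta$-length of paths is comparable to the flat length, and it is lower semicontinuous because $N_\eta$ is convex. By the Arzel\`a--Ascoli theorem there is a path from $x$ to $y$ of least $N_\eta$-length. It has no loops, so it meets $Z$ finitely many times.

Any subpath lying in a convex Euclidean region must be straight. Otherwise, replacing it by its chord would decrease its flat length without increasing its $N$-length. Applying this to disks that miss $Z$, and to sectors of angle less than $\pi$ at a zero, we see that the minimizer is $[x,y]$. So $[x,y]$ has $N_\eta$-length at most that of $[x,x']$ followed by $[x',y]$. Now let $\eta\to0$.
\end{proof}

Let $r$ denote the flat distance to $Z$. We next smooth the function $D(\cdot,y)$ and make it constant near the zeros.

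\begin{lemma}\label{lem:test}
For each $\eps\in(0,\frac12)$ there are $\delta,M>0$ with the following property. For every $y\in\tS$ there is a smooth function $w$ on $\tS$ such that
\begin{enumerate}[(i)]
\item $w$ is locally constant on $\{r<\delta\}$;
\item $dw\in(1-\eps)T$ and $|\Hess w|\le M$ on $\tS\setminus Z$;
\item $w(x)-w(y)\ge(1-2\eps)D(x,y)-2\eps$ for all $x\in\tS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_0=D(\cdot,y)$. Lemma \ref{lem:triangle} shows that $w_0$ is $\sqrt2$-Lipschitz and that $w_0(x)-w_0(x+v)\le N(v)$ for small $v$ in a flat chart. Hence $dw_0\in T$ almost everywhere.

Choose $r_0\le\eps/3$ so small that the closed $r_0$-balls about the zeros are disjoint cones. Put $\delta=\frac13r_0e^{-2/\eps}$ and $\chi(r)=\frac\eps2\log^+(r/3\delta)$. Then $\chi=0$ on $[0,3\delta]$, $\chi(r_0)=1$, and $0\le r\chi'\le\eps/2$. On the $r_0$-ball about a zero $\zeta$ set
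\[
w_1=w_0(\zeta)+\chi(r)\,(w_0-w_0(\zeta)),
\]
and set $w_1=w_0$ outside these balls. The function $w_1$ is Lipschitz and is locally constant on $\{r<3\delta\}$. In each ball,
\[
dw_1=\chi\,dw_0+(w_0-w_0(\zeta))\,\chi'\,dr .
\]
The first term lies in $T$. The second has norm at most $\sqrt2\,r\chi'\le\eps/\sqrt2$, so it lies in $\eps T$. Thus $dw_1\in(1+\eps)T$ almost everywhere.

On $\{r>\delta\}$, convolve $w_1$ in flat charts with a nonnegative radial mollifier supported in the disk of radius $\delta$. This does not depend on the chart, and it does not change $w_1$ on $\{\delta<r<2\delta\}$. Extending by $w_1$ on $\{r\le\delta\}$, we get a smooth function $w_2$ on $\tS$. Since $T$ is convex and parallel, $dw_2\in(1+\eps)T$. The Hessian of $w_2$ is bounded by a universal constant times $1/\delta$. Finally,
\[
|w_2-w_0|\le\sqrt2\,r_0+\sqrt2\,(1+\eps)\delta\le3r_0\le\eps .
\]
As $(1-2\eps)(1+\eps)\le1-\eps$, the function $w=(1-2\eps)w_2$ has all three properties.
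\end{proof}

\section{Asymptotic holonomy}\label{sec:holonomy}

\subsection{The upper bound}
We differentiate the norm of a functional along the geodesic.

\begin{prop}\label{prop:upper}
For all $x,y\in\tS$ we have $\displaystyle\limsup_{s\to+\infty}\,t^{-1}\log\sigma_1(\Hol_s(x,y))\le D(x,y)$.
\end{prop}

\begin{proof}
Fix $\ell\neq0$ and regard $\|\ell\|$ as a smooth function on $\tS$. Away from $Z$, write $u=u_s$, $\psi=\ell\circ f_s$ and $Y=te^{u/2}\grad_s\psi$, so that $\|\ell\|^2=\psi^2+|Y|^2$. By \eqref{eq:structure}, for every tangent vector $v$,
\begin{align*}
\tfrac12\,d\|\ell\|^2(v)&=2\psi\,d\psi(v)+t^3C(v,\grad_s\psi,\grad_s\psi)\\
&=t\left(2e^{u/2}\psi\langle Y,v\rangle+e^{-u}C(v,Y,Y)\right).
\end{align*}
Put $A_j=\psi+\alpha_j(Y)$. By \eqref{eq:algebra}, $\frac13\sum A_j^2=\|\ell\|^2$ and
\[
2\psi\langle Y,v\rangle+C(v,Y,Y)=\frac13\sum_jA_j^2\,\alpha_j(v)\ge-N(v)\|\ell\|^2 .
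\]
Both $|2\psi\langle Y,v\rangle|$ and $|C(v,Y,Y)|$ are at most $|v|\,\|\ell\|^2$. Since $u\ge0$, we also have $0\le1-e^{-u}\le2(e^{u/2}-1)$. Therefore
\[
-t^{-1}d\log\|\ell\|(v)\le N(v)+3(e^{u/2}-1)|v|=N(v)+3\left(t^{-1}|v|_s-|v|\right).
\]
Integrating along $[x,y]$ and using \eqref{eq:sigma1}, we obtain
\[
t^{-1}\log\sigma_1(\Hol_s(x,y))\le D(x,y)+3\int_{[x,y]}\left(t^{-1}|\cdot|_s-|\cdot|\right).
\]
The path $[x,y]$ is piecewise smooth, because near a zero it consists of radii in a coordinate with $q_0=z^kdz^3$. By Lemma \ref{lem:blaschke} the last integrand tends to $0$ away from $Z$ and is dominated by $|\cdot|_{\hat g}$. So the integral tends to $0$.
\end{proof}

\subsection{The lower bound}
For a smooth function $W$ on $\tS$, consider the quadratic form
\[
Q_s(W)=Wg_s+t^3C(\cdot,\cdot,\grad_sW)-\Hess_sW .
\]
By \eqref{eq:structure}, it vanishes when $W=\ell\circ f_s$. Since $f_s(y)$ and the image of $df_s$ at $y$ span $\R^3$, there is a unique functional $\ell_y$ such that $\ell_y\circ f_s$ has the same value and differential as $W$ at $y$.

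\begin{lemma}\label{lem:concave}
If $Q_s(W)\ge0$ on $\tS$, then $W\le\ell_y\circ f_s$ on $\tS$ for every $y$.
\end{lemma}

\begin{proof}
Define $\widehat W$ on the cone of Theorem \ref{thm:LL}(c) by $\widehat W(\lambda f_s(x))=\lambda W(x)$. Fix $y$ and put $\psi=\ell_y\circ f_s$. In the coordinates $(\lambda,x)$ we have $\widehat W-\ell_y=\lambda(W-\psi)$, which vanishes to first order along the ray through $f_s(y)$. So on this ray $d\widehat W=\ell_y$, and the Euclidean Hessian of $\widehat W$ is the Hessian of $\lambda(W-\psi)$ at a critical point. Such a Hessian does not depend on the connection used to compute it. It has the radial direction in its kernel, and on $T_y\tS$ it equals
\[
\lambda\Hess_s(W-\psi)=-\lambda\,Q_s(W-\psi)=-\lambda\,Q_s(W)\le0 .
\]
As $y$ is arbitrary and the cone is convex, $\widehat W$ is concave. It therefore lies below its tangent plane at $f_s(y)$, which is the graph of $\ell_y$.
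\end{proof}

\begin{prop}\label{prop:lower}
For each $\eps\in(0,\frac12)$ there is $s_0$ such that, for all $s\ge s_0$ and all $x,y\in\tS$,
\[
t^{-1}\log\sigma_1(\Hol_s(x,y))\ge(1-2\eps)D(x,y)-3\eps .
\]
\end{prop}

\begin{proof}
Take $\delta$, $M$ and $w$ from Lemma \ref{lem:test}, and let $W=e^{tw}$. We claim that $Q_s(W)\ge0$ once $s$ exceeds a bound independent of $y$.

On $\{r<\delta\}$ the function $W$ is locally constant, so $Q_s(W)=Wg_s>0$. On $\{r\ge\delta\}$,
\[
\frac{Q_s(W)}{t^2W}=e^{u_s}g_\infty+e^{-u_s}C(\cdot,\cdot,\grad w)-dw^2-t^{-1}\Hess_sw .
\]
Here $|dw|\le\sqrt2$, and $\Hess_sw=\Hess w+O(|du_s|\,|dw|)$ by the formula for a conformal change of metric. The set $\{r\ge\delta\}$ covers a compact subset of $\Sigma\setminus Z$. So by Lemma \ref{lem:blaschke} the right-hand side converges, uniformly on this set and uniformly in $y$, to
\[
g_\infty+C(\cdot,\cdot,\grad w)-dw^2 .
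\]
Since $dw\in(1-\eps)T$, we can write $dw=\sum p_j\alpha_j$ with $\sum p_j=1$ and $p_j\ge\eps/3$. Then \eqref{eq:algebra} gives $\alpha_j(\grad w)=3p_j-1$, and the limit is a variance:
\[
\sum_jp_j\alpha_j^2-dw^2=\sum_jp_j(\alpha_j-dw)^2\ge\frac\eps3\sum_j(\alpha_j-dw)^2=\eps\,(g_\infty+dw^2)\ge\eps\,g_\infty .
\]
This proves the claim.

Lemma \ref{lem:concave} now gives $\|\ell_y\|_x\ge\ell_y(f_s(x))\ge W(x)$. On the other hand, $g_s\ge t^2g_\infty$ implies
\[
\|\ell_y\|_y^2=W(y)^2\left(1+t^2|dw_y|_s^2\right)\le3W(y)^2 .
\]
By \eqref{eq:sigma1} we conclude that $\log\sigma_1(\Hol_s(x,y))\ge t\,(w(x)-w(y))-\frac12\log3$. The proposition follows from Lemma \ref{lem:test}(iii) once $\eps t\ge\frac12\log3$.
\end{proof}

\section{The main theorem: singular values and eigenvalues}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Lift $c$ to a geodesic $[x,y]$ in $\tS$. Propositions \ref{prop:upper} and \ref{prop:lower} give \eqref{eq:main} for $j=1$. Reversing the path inverts the holonomy and replaces $(\nu_1^i,\nu_2^i,\nu_3^i)$ by $(-\nu_3^i,-\nu_2^i,-\nu_1^i)$, so the case $j=3$ follows. The case $j=2$ follows from $\sigma_1\sigma_2\sigma_3=1$ and $\nu_1^i+\nu_2^i+\nu_3^i=0$.

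The statement for other norms holds because all norms on $3\times3$ matrices are equivalent. Additivity follows by applying \eqref{eq:main} to each $c_i$. The limits are the same in the frames $(f_s,\partial_zf_s,\partial_{\bar z}f_s)$ of a fixed coordinate $z$, which are the ones used in \cite{LTW}. Indeed, $g_{\hyp}\le g_s\le t^2\hat g$, so the change of frame and its inverse have norm $O(t)$, even at a zero.

Suppose finally that $c$ is closed, so that $y=\gamma x$ for some $\gamma\in\pi_1(\Sigma)$. Choose the frames at the points $\gamma^nx$ equivariantly. Then $\Hol_s(c)$ is conjugate to $\rho_s(\gamma)^{-1}$, and $\Hol_s(c)^n=\Hol_s(x,\gamma^nx)$. The lift of the $n$-fold iterate of $c$ is a geodesic, so $D(x,\gamma^nx)=nD(x,y)$. The bound $s_0$ in Proposition \ref{prop:lower} does not depend on $n$. Hence for $s\ge s_0$ Gelfand's formula for the spectral radius $\Lambda$ gives
\[
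t^{-1}\log\Lambda(\Hol_s(c))=\lim_{n\to\infty}\frac{\log\sigma_1(\Hol_s(x,\gamma^nx))}{nt}\ge(1-2\eps)D(x,y).
\]
Since $\Lambda\le\sigma_1$, we get $t^{-1}\log\Lambda(\Hol_s(c))\to D(x,y)$. Reversing $c$ and using the determinant, as above, gives the other two eigenvalues.
\end{proof}

\section{The limiting map to the building}\label{sec:building}

We view $X$ as the space of Euclidean norms on $\R^3$ with the standard volume form, and we put $\A=\{\tau\in\R^3:\tau_1+\tau_2+\tau_3=0\}$. For $h,h'\in X$, let $\vec d(h,h')\in\A$ list the logarithms of the singular values of the identity $(\R^3,h)\to(\R^3,h')$, and let $d$ be its Euclidean length. A unimodular basis $(e_j)$ defines a maximal flat $\iota:\A\to X$, where $\iota(\tau)$ is the norm in which the $e_j$ are orthogonal with lengths $e^{\tau_j}$. The harmonic map associated with $sq_0$ is $h_s(x)=\|\cdot\|_x$. We normalize $f_s$ so that $h_s(x_0)$ is a fixed base point of $X$, for some fixed $x_0\in\tS$.

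Choose a non-principal ultrafilter $\omega$ on a sequence $s\to+\infty$, and let $\Cone_\omega(X)$ be the ultralimit of the pointed spaces $(X,t^{-1}d)$. This is a Euclidean building modeled on $\A$. If $\iota_s$ are maximal flats with $\iota_s(0)$ at distance $O(t)$ from the base point, then the ultralimit of $\tau\mapsto\iota_s(t\tau)$ is an apartment \cite[Section 5.2]{KL}. The vector-valued distance $\vec d_\omega$ of the building is the ultralimit of $t^{-1}\vec d$ \cite{Par12}. A subset is \emph{weakly convex} if any two of its points are joined in it by a path along which $\vec d_\omega$ is additive \cite{Par15}.

By Theorem \ref{thm:A}, the ultralimit $h_\infty(x)$ of $h_s(x)$ exists for every $x$, and
\begin{equation}\label{eq:distance}
\vec d_\omega(h_\infty(x),h_\infty(y))=\vec D(x,y)\qquad\text{for all }x,y\in\tS .
\end{equation}
Call a direction a \emph{wall} if two of the $\alpha_j$ agree on it. Consecutive walls make an angle of $\pi/3$. A \emph{diamond} is a closed Euclidean rhombus in $\tS$, with angles $\pi/3$ and $2\pi/3$ and sides along walls, that contains no zero except possibly at a vertex.

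\begin{thm}\label{thm:building}
\begin{enumerate}[(i)]
\item The map $h_\infty$ is a bi-Lipschitz embedding of $(\tS,g_\infty)$, and it multiplies the lengths of paths by $\sqrt3$. Its image is weakly convex.
\item If $P$ is a diamond and $a$ is an acute vertex of $P$, there is an apartment $\iota:\A\to\Cone_\omega(X)$ such that
\[
h_\infty(x)=\iota\left(-\int_a^x\alpha_1,\,-\int_a^x\alpha_2,\,-\int_a^x\alpha_3\right)\qquad\text{for all }x\in P .
\]
\end{enumerate}
\end{thm}

\begin{proof}
If $[x,y]$ has flat length $L$, then $L/\sqrt2\le D(x,y)\le|\vec D(x,y)|\le\sqrt3\,L$, and the last inequality is an equality when $[x,y]$ is a single segment. So by \eqref{eq:distance}, $h_\infty$ is bi-Lipschitz, and it is locally a homothety of ratio $\sqrt3$ away from the discrete set $Z$. Weak convexity follows from the additivity of $\vec D$ along geodesics. This proves (i).

For (ii), let $b$ be the other acute vertex and let $\nu(x)\in\A$ be the vector of integrals in the statement. The directions from $a$ to $x$ and from $x$ to $b$ all lie between the same two consecutive walls. So we may number the $\alpha_j$ in such a way that
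\[
\vec D(a,x)=\nu(x)\quad\text{and}\quad\vec D(x,b)=\nu(b)-\nu(x)\qquad\text{for all }x\in P .
\]
For each $s$, choose a basis $(e_j)$ that is orthonormal for $\|\cdot\|_a$ and orthogonal for $\|\cdot\|_b$, with $\|e_j\|_b=\sigma_j(\Hol_s(a,b))$. Let $(e_j^*)$ be the dual basis and $\iota_s$ the corresponding flat. Fix $x\in P$, and write $\lesssim$ for an inequality up to a factor $e^{o(t)}$. Theorem \ref{thm:A} gives
\begin{align*}
\|e_1\|_x&\le\sigma_1(\Hol_s(a,x))\lesssim e^{t\nu_1(x)}, &
\|e_3\|_x&\le\frac{\|e_3\|_b}{\sigma_3(\Hol_s(x,b))}\lesssim e^{t\nu_3(x)},\\
\|e_1^*\|_x&\le\frac{\sigma_1(\Hol_s(x,b))}{\|e_1\|_b}\lesssim e^{-t\nu_1(x)}, &
\|e_3^*\|_x&\le\frac1{\sigma_3(\Hol_s(a,x))}\lesssim e^{-t\nu_3(x)} .
\end{align*}
The volume form identifies $e_2$ with $\pm e_3^*\wedge e_1^*$, so also $\|e_2\|_x\le\|e_1^*\|_x\|e_3^*\|_x\lesssim e^{t\nu_2(x)}$. Thus the vectors $e^{-t\nu_j(x)}e_j$, which are orthonormal for $\iota_s(t\nu(x))$, have length at most $e^{o(t)}$ for $h_s(x)$. The two norms have the same volume form, so $d(\iota_s(t\nu(x)),h_s(x))=o(t)$. Taking the ultralimit proves (ii).
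\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The first assertion is Theorem \ref{thm:building}(i). Every point outside $Z$ is interior to a diamond, so by Theorem \ref{thm:building}(ii) the image is locally contained in an apartment there. The cubic form $-d\tau_1\,d\tau_2\,d\tau_3$ is invariant under changes of apartment chart. It pulls back to $\alpha_1\alpha_2\alpha_3$, which equals $\Ree q_0$ by \eqref{eq:algebra}. So the apartment charts that respect the orientation of $\tS$ form the $\frac13$-translation atlas of $q_0$.

A small ball about a zero of order $k$ is the union of $2(k+3)$ sectors of angle $\pi/3$, each bisected by a wall. Each sector lies in a diamond with the zero as an obtuse vertex, and is therefore mapped onto a Euclidean sector in an apartment. Since $h_\infty$ is injective, two of these images meet away from their common tip only when they are consecutive, and then they meet along a segment. Hence the structure extends over the zero as a cone point of angle $2\pi(k+3)/3$.
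\end{proof}

\end{document}
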